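\documentclass[a4paper,11pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Ob}{\mathcal{O}_b}
\newcommand{\lin}{\mathcal{L}}
\newcommand{\she}{\mathcal{S}}
\newcommand{\grp}{\mathcal{G}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\tame}{Tame}
\DeclareMathOperator{\os}{OS}
\DeclareMathOperator{\diag}{diag}

\title{The Anders\'en--Lempert Theorem for Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

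\begin{abstract}
Let $X$ be an infinite-dimensional complex Hilbert space, or any Banach space isomorphic to its own $\ell^p$-sum or $c_0$-sum. We prove that a biholomorphic map of bounded type on a star-shaped domain in $X$ is a limit of tame polynomial automorphisms, uniformly on bounded sets away from the boundary, if and only if its image is Runge. In finite dimensions the Jacobian determinant rules this out. With overshears allowed, the theorem holds whenever $X\cong X\oplus X$. It fails on a space of continuous functions with few operators. The proof rests on a decomposition of polynomial vector fields into finitely many shear fields.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is about approximating biholomorphic maps between domains of a complex Banach space $X$ by holomorphic automorphisms of $X$.

For $X=\CC^n$ with $n\ge2$, the answer is the theorem of Anders\'en and Lempert \cite{AL92}: a biholomorphic map from a star-shaped domain onto a Runge domain is a locally uniform limit of compositions of shears and overshears. We ask whether this remains true in infinite dimensions. The elementary automorphisms have to move a whole complemented subspace at once, so we define them as follows. All polynomials are continuous, and $\lin(X)$ is the algebra of bounded operators on $X$.

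\begin{definition}\label{def:shear}
Let $X=X_1\oplus X_2$ be a decomposition into closed subspaces, and let $P\colon X_1\to X_2$ and $T\colon X_1\to\lin(X_2)$ be polynomials. The maps
\[
(x_1,x_2)\mapsto(x_1,\,x_2+P(x_1)),\qquad (x_1,x_2)\mapsto(x_1,\,e^{T(x_1)}x_2)
\]
are called a \emph{shear} and an \emph{overshear}. The group $\tame(X)$ of \emph{tame polynomial automorphisms} is generated by the affine automorphisms and the shears. The group $\os(X)$ is generated by $\tame(X)$ and the overshears.
\end{definition}

Compact sets are too small to carry an interesting theory, see Remark \ref{rem:compact}. We therefore approximate uniformly on bounded sets. Let $B_r$ be the open ball of radius $r$ about the origin. For an open set $\Omega\subset X$ we write $K\Subset\Omega$ if $K$ is bounded and $K+B_r\subset\Omega$ for some $r>0$. No compactness is implied. For a Banach space $Y$, let $\Ob(\Omega,Y)$ be the space of holomorphic maps $\Omega\to Y$ that are bounded on every $K\Subset\Omega$, with the topology of uniform convergence on these sets.

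\begin{definition}\label{def:bounded}
An open set $\Omega\subset X$ is \emph{Runge} if the polynomials are dense in $\Ob(\Omega,X)$. It is \emph{star-shaped} if it is nonempty and $[0,1]\cdot K\Subset\Omega$ for every $K\Subset\Omega$. A biholomorphic map $F\colon\Omega\to\Omega'$ is \emph{of bounded type} if
\[
K\Subset\Omega\iff F(K)\Subset\Omega'\qquad\text{for all }K\subset\Omega .
\]
The automorphisms of $X$ of bounded type form the group $\aut_b(X)$.
\end{definition}

For $X=\CC^n$ these are the usual notions, and every biholomorphic map is of bounded type. In any $X$, convex domains containing the origin are star-shaped, and $\tame(X)\subset\os(X)\subset\aut_b(X)$.

We consider two conditions on $X$.
\begin{enumerate}
\item[(S)] $X$ is isomorphic to $X\oplus X$.
\item[(P)] $X$ is isomorphic to $c_0(X)$ or to $\ell^p(X)$ for some $1\le p\le\infty$.
\end{enumerate}
Condition (P) implies (S). It holds for all infinite-dimensional Hilbert spaces and for $c_0$, $\ell^p$, $L^p[0,1]$ and $C[0,1]$. Our main theorem is the following.

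\begin{theorem}\label{thm:main}
Suppose that $X$ satisfies {\rm(S)}. Let $F\colon\Omega\to\Omega'$ be a biholomorphic map of bounded type between domains in $X$, with $\Omega$ star-shaped. Then the following are equivalent.
\begin{enumerate}[label=\rm(\roman*)]
\item $\Omega'$ is Runge.
\item $F$ is a limit in $\Ob(\Omega,X)$ of elements of $\aut_b(X)$.
\item $F$ is a limit in $\Ob(\Omega,X)$ of elements of $\os(X)$.
\end{enumerate}
If $X$ satisfies {\rm(P)}, they are also equivalent to:
\begin{enumerate}[label=\rm(\roman*),resume]
\item $F$ is a limit in $\Ob(\Omega,X)$ of tame polynomial automorphisms.
\end{enumerate}
In each case the inverses of the approximating maps converge to $F^{-1}$ in $\Ob(\Omega',X)$.
\end{theorem}

\begin{corollary}\label{cor:dense}
If $X$ satisfies {\rm(P)}, then every element of $\aut_b(X)$ is a limit of tame polynomial automorphisms, uniformly on bounded sets and together with the inverses.
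\end{corollary}

For instance, the automorphism $(z_1,z_2,z_3,\dots)\mapsto(z_1,e^{z_1}z_2,z_3,\dots)$ of $\ell^2$ is such a limit. The same formula on $\CC^n$ is not, because polynomial automorphisms of $\CC^n$ have constant Jacobian determinant.

Some hypothesis on the space is needed.

\begin{theorem}\label{thm:counter}
There is a compact Hausdorff space $\Sigma$ with the following property. On $X=C(\Sigma)$, the map $F(x)=x+x^2/8$ is a biholomorphic map of bounded type from the unit ball onto a Runge domain, but on no ball $B_r$ is it a uniform limit of elements of $\aut_b(X)$.
\end{theorem}

Approximation theorems of this kind come from a large supply of complete vector fields, formalized in Varolin's density property \cite{Var01}. In the notation of Definition \ref{def:shear}, we call
\[
(x_1,x_2)\mapsto(0,P(x_1)),\qquad (x_1,x_2)\mapsto(0,T(x_1)x_2)
\]
a \emph{shear field} and an \emph{overshear field}. Their flows consist of shears and of overshears, respectively. We prove a strong form of the density property, which needs neither Lie brackets nor limits.

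\begin{theorem}\label{thm:density}
If $X$ satisfies {\rm(S)}, then every polynomial vector field on $X$ is a finite sum of shear fields and overshear fields. If $X$ satisfies {\rm(P)}, then it is a finite sum of shear fields.
\end{theorem}

\smallskip

The finite-dimensional theory began with the questions of Rosay and Rudin \cite{RR88} about the group generated by shears. Anders\'en \cite{And90} treated volume-preserving maps, Anders\'en and Lempert \cite{AL92} treated general maps of star-shaped domains, and Forstneri\v{c} and Rosay \cite{FR93} extended the result to isotopies. See \cite{FK22} for a survey and \cite{DHKW26,GP26,HK26} for recent work. All of these results concern finite-dimensional manifolds, and we know of no earlier version for uniform approximation in infinite dimensions.

The classical proof does not carry over. It expands a polynomial in powers of linear forms. On $\ell^2$, already $\sum_j z_j^2$ is not a uniform limit on the unit ball of polynomials in finitely many linear forms, since it equals $1$ on a weakly null sequence. We work instead with multilinear maps and with more summands of $X$ than the degree of the field.

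The closest precedent for Theorem \ref{thm:density} is linear. Pearcy and Topping \cite{PT67} showed that every operator on an infinite-dimensional Hilbert space is a sum of five operators of square zero. To remove the overshear fields we apply, with polynomial parameters, the familiar device of writing an operator as a commutator with a shift, see Halmos \cite{Hal54}. The passage from vector fields to maps follows the scheme of \cite{AL92,FR93}, with estimates that do not use compactness. The space in Theorem \ref{thm:counter} is due to Koszmider \cite{Kos04} and Plebanek \cite{Ple04}. It is not separable, and we do not know a separable example.

\smallskip

Section \ref{sec:prelim} collects facts about maps of bounded type, and Section \ref{sec:density} proves Theorem \ref{thm:density}. In Section \ref{sec:local} we approximate flows and then isotopies of arbitrary Runge domains (Theorem \ref{thm:isotopy}). Section \ref{sec:global} deduces Theorem \ref{thm:main}, and Section \ref{sec:counter} proves Theorem \ref{thm:counter}. The Appendix shows that after taking a product with an identity map, eight shears suffice for every biholomorphic map of bounded type between Runge domains.

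\section{Preliminaries}\label{sec:prelim}

In this section $X$ is any complex Banach space. We refer to \cite{Muj86} for the basic facts on holomorphic maps. We write $\|f\|_K=\sup_K\|f\|$, and $\ell^\infty(K,X)$ is the Banach space of bounded maps $K\to X$.

\subsection{Maps of bounded type}
If $f$ is holomorphic and bounded by $M$ on $x+B_r$, then $\|df(x)\|\le M/r$ by Cauchy's estimate. Hence for $f\in\Ob(\Omega,Y)$ and $K\Subset\Omega$ there are $\rho,C>0$ such that $K+B_\rho\Subset\Omega$ and
\begin{equation}\label{eq:lip}
\|f(y)-f(x)\|\le C\|y-x\|\qquad\text{for }x\in K,\ \|y-x\|<\rho .
\end{equation}
It follows that $f_j\circ g_j\to f\circ g$ uniformly on a set $E$ whenever $f_j\to f$ in $\Ob(\Omega,Y)$, $g_j\to g$ uniformly on $E$, and $g(E)\Subset\Omega$. Cauchy's estimate also shows that $f_j\to f$ implies $df_j\to df$.

\begin{lemma}\label{lem:perturb}
Let $F\colon\Omega\to\Omega'$ be biholomorphic of bounded type, and let $K\Subset L\Subset\Omega$ with $L$ open. There are $\rho,\delta,C>0$ with the following property. If $G\colon L\to X$ is holomorphic with $\|G-F\|_L<\delta$, then for every $y\in F(K)+B_\rho$ there is $x\in L$ with
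\[
G(x)=y,\qquad \|x-F^{-1}(y)\|\le C\|G-F\|_L .
\]
\end{lemma}

\begin{proof}
Let $\rho_0$ and $C$ be the constants in \eqref{eq:lip} for the map $F^{-1}$ and the set $F(L)$. Choose $r>0$ with $K+B_{3r}\subset L$, and put $\rho=\min(\rho_0,r/C)$ and $\delta=\min(\rho_0,r/(2C))$.

The map $E=F^{-1}\circ G-\id$ is holomorphic on $L$ and bounded by $\eta=C\|G-F\|_L<r/2$. The point $x_0=F^{-1}(y)$ lies in $K+B_r$. Let $D$ be the closed ball of radius $\eta$ about $x_0$. Since $D+B_r\subset L$, we have $\|dE\|\le\eta/r<1/2$ on $D$. Thus $x\mapsto x_0-E(x)$ is a contraction of $D$. Its fixed point satisfies $F^{-1}(G(x))=x_0$.
\end{proof}

\begin{lemma}\label{lem:inverse}
Let $F\colon\Omega\to\Omega'$ be biholomorphic of bounded type. If $\Phi_j\in\aut_b(X)$ and $\Phi_j\to F$ in $\Ob(\Omega,X)$, then $\Phi_j^{-1}\to F^{-1}$ in $\Ob(\Omega',X)$.
\end{lemma}

\begin{proof}
Given $K'\Subset\Omega'$, apply Lemma \ref{lem:perturb} with $K=F^{-1}(K')$ and $G=\Phi_j$. The point $x$ it provides is $\Phi_j^{-1}(y)$.
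\end{proof}

\subsection{Runge domains}
The next lemma is classical in $\CC^n$.

\begin{lemma}\label{lem:star}
Let $\Omega$ be star-shaped, $f\in\Ob(\Omega,X)$ and $K\Subset\Omega$. Then $t\mapsto f(t\,\cdot)|_K$ is a holomorphic map from a neighborhood of $[0,1]$ in $\CC$ to $\ell^\infty(K,X)$. Moreover, $\Omega$ is Runge.
\end{lemma}

\begin{proof}
Since $K$ is bounded and $[0,1]\cdot K\Subset\Omega$, there is a connected open neighborhood $D$ of $[0,1]$ with $D\cdot K\Subset\Omega$. The maps $t\mapsto f(tx)$, $x\in K$, are holomorphic and uniformly bounded on $D$. Their local power series therefore converge uniformly in $x$, which proves the first claim.

Let $\mathcal P$ be the closure of the polynomials in $\ell^\infty(K,X)$. For small $|t|$ the Taylor series of $f$ at $0$ converges uniformly on $tK$, so $f(t\,\cdot)\in\mathcal P$. By the identity theorem for maps into $\ell^\infty(K,X)/\mathcal P$, this holds for all $t\in D$, including $t=1$.
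\end{proof}

\begin{lemma}\label{lem:restrict}
Let $F\colon\Omega\to\Omega'$ be biholomorphic of bounded type and let $U\subset\Omega$ be open. Then $F\colon U\to F(U)$ is of bounded type. If $U$ and $\Omega'$ are Runge, so is $F(U)$.
\end{lemma}

\begin{proof}
Let $K\Subset U$. Then $F(K)\Subset\Omega'$, and \eqref{eq:lip} shows that $F^{-1}$ maps $F(K)+B_\rho$ into $U$ for small $\rho$. Thus $F(K)\Subset F(U)$. The converse follows by exchanging $F$ and $F^{-1}$.

Now let $h\in\Ob(F(U),X)$ and $K'\Subset F(U)$. Approximate $h\circ F$ on $F^{-1}(K')$ by a polynomial $P$. Then $P\circ F^{-1}$ approximates $h$ on $K'$. It belongs to $\Ob(\Omega',X)$, so it can in turn be approximated on $K'$ by polynomials.
\end{proof}

\begin{remark}\label{rem:compact}
On $\ell^2$, every entire map $f\colon\ell^2\to\ell^2$ is a limit of tame automorphisms in the compact-open topology. Indeed, if $\pi_n$ is the projection onto the first $n$ coordinates, then $\pi_nf\pi_n\to f$ uniformly on compact sets. So it suffices to treat a polynomial map $g$ of $\CC^n$. On $\CC^n\oplus\CC^n\oplus\ell^2$, the tame automorphisms $(g(x_1)+\varepsilon x_2,\varepsilon x_1,\varepsilon x_3)$ converge to $(g(x_1),0,0)$ as $\varepsilon\to0$.
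\end{remark}

\section{The density property}\label{sec:density}

Let $\she$ be the vector space of finite sums of shear fields on $X$. If $V$ is a shear field and $g\in\lin(X)$ is invertible, then $x\mapsto g^{-1}V(gx)$ is a shear field for another decomposition of $X$. So $\she$ is invariant under linear changes of coordinates.

\begin{lemma}\label{lem:coeff}
Let $V\in\she$ and let $N\in\lin(X)$ satisfy $N^2=0$. Then every coefficient of the polynomial
\[
t\mapsto V^t,\qquad V^t(x)=(I-tN)\,V\bigl((I+tN)x\bigr),
\]
belongs to $\she$.
\end{lemma}

\begin{proof}
We have $I-tN=(I+tN)^{-1}$, so $V^t\in\she$ for all $t\in\CC$. By Lagrange interpolation, each coefficient is a linear combination of finitely many values $V^t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
Constant fields are shear fields, with $X_1=0$. So let the field be homogeneous of degree $d\ge1$. By (S) we may identify $X$ with $X^{d+3}$ and write $x=(x_1,\dots,x_{d+3})$. For an $X$-valued map $f$, we denote by $f\,\partial_j$ the field whose $j$-th component is $f$ and whose other components vanish.

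The field is the restriction of a continuous $d$-linear map to the diagonal. Expanding this map, we reduce to a field
\[
V=A(x_{i_1},\dots,x_{i_d})\,\partial_j ,
\]
where $A\colon X^d\to X$ is continuous and $d$-linear, but not necessarily symmetric. If $j$ does not occur among $i_1,\dots,i_d$, then $V$ is a shear field. Otherwise $j$ occurs $r\ge1$ times. After reordering the arguments of $A$ we have
\[
V=A(x_j,\dots,x_j;x')\,\partial_j ,
\]
where $x'$ stands for the remaining $d-r$ arguments, none of which is $x_j$. Fix three distinct indices $k,l,n$ outside $\{i_1,\dots,i_d\}$.

\smallskip
\textbf{Step 1}: \emph{Modulo $\she$, the field $V$ is an overshear field.}
The field $A(x_k,\dots,x_k;x')\,\partial_j$ does not depend on $x_j$, so it is a shear field. Apply Lemma \ref{lem:coeff} to it, with $Nx=x_j\,\partial_k$. The resulting polynomial in $t$ is
\[
A(x_k+tx_j,\dots,x_k+tx_j;x')\,(\partial_j-t\,\partial_k).
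\]
Its coefficient of $t^r$ is $V-Tx_k\,\partial_k$, where
\[
Tu=\sum_{\nu=1}^r A(x_j,\dots,x_j,u,x_j,\dots,x_j;x'),
\]
with $u$ in the $\nu$-th place. Here $T$ is an $\lin(X)$-valued polynomial that does not depend on $x_k$, $x_l$ or $x_n$. Thus $Tx_k\,\partial_k$ is an overshear field and $V-Tx_k\,\partial_k\in\she$. This proves the first statement of the theorem.

\smallskip
\textbf{Step 2}: \emph{Under {\rm(P)}, the field $Tx_k\,\partial_k$ belongs to $\she$.}
Let $w$ denote all variables other than $x_k,x_l,x_n$, so that $T=T(w)$. Let $Z$ be the space $\ell^p(X)$ or $c_0(X)$ from (P), with coordinates $z=(z_0,z_1,\dots)$. We identify the sum of the $k$-th and $l$-th summands with $Z$ in such a way that $z_0=x_k$ and $(z_1,z_2,\dots)$ corresponds to $x_l$. We identify the $n$-th summand with a second copy of $Z$, with coordinate $z'$.

Let $M(w)$ be any $\lin(Z)$-valued polynomial and let $C\in\lin(Z)$. Apply Lemma \ref{lem:coeff} to the shear field $M(w)z\,\partial_{z'}$, with $Nx=Cz'\,\partial_z$. We obtain the polynomial
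\[
M(w)(z+tCz')\,\partial_{z'}-t\,CM(w)(z+tCz')\,\partial_z .
\]
Its coefficient of $t$ gives
\begin{equation}\label{eq:swap}
M(w)Cz'\,\partial_{z'}-CM(w)z\,\partial_z\in\she .
\end{equation}
Now use \eqref{eq:swap} again with the pair $(MC,I)$ in place of $(M,C)$, and subtract. The $z'$-components cancel, and we get
\begin{equation}\label{eq:comm}
\bigl(CM(w)-M(w)C\bigr)z\,\partial_z\in\she .
\end{equation}

Let $C$ be the backward shift on $Z$ and $R$ the forward shift. The diagonal operator $\widehat T(w)=\diag(T(w),T(w),\dots)$ is an $\lin(Z)$-valued polynomial in $w$. For $M=R\widehat T$ we have
\[
CM-MC=\widehat T-R\widehat TC=\diag(T,0,0,\dots).
\]
So the field in \eqref{eq:comm} is $T(w)x_k\,\partial_k$.
\end{proof}

\section{Local approximation}\label{sec:local}

In this section and the next, $X$ satisfies (S). We put $\grp=\tame(X)$ if $X$ satisfies (P), and $\grp=\os(X)$ otherwise. By Theorem \ref{thm:density}, every polynomial vector field is a finite sum of shear or overshear fields whose flows lie in $\grp$.

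\subsection*{Flows of polynomial fields}

\begin{lemma}\label{lem:flow}
Let $P$ be a polynomial vector field. Suppose that its flow $\varphi_t$ exists on a set $E\subset X$ for $t\in[0,h]$ and that $\bigcup_t\varphi_t(E)$ is bounded. Then $\varphi_h$ is a uniform limit on $E$ of elements of $\grp$.
\end{lemma}

\begin{proof}
Write $P=V_1+\dots+V_m$ as above, let $\psi^i_s\in\grp$ be the flow of $V_i$, and put $A_s=\psi^1_s\circ\dots\circ\psi^m_s$. The map $(s,x)\mapsto A_s(x)$ is holomorphic on $\CC\times X$ and bounded on bounded sets. It satisfies $A_0=\id$ and $\partial_sA_s|_{s=0}=P$.

Choose $R$ so that all the orbits lie in $B_{R-1}$, and let $\Lambda$ be a Lipschitz constant of $P$ on $B_R$. By Cauchy's estimates and Taylor's formula there is $c$ such that
\[
\|A_s(y)-y-sP(y)\|\le cs^2,\qquad \|\varphi_{t+s}(x)-\varphi_t(x)-sP(\varphi_t(x))\|\le cs^2
\]
for $y\in B_R$, $x\in E$ and $0\le t\le t+s\le h$.

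Let $s=h/N$ and $e_i=\|A_s^i-\varphi_{is}\|_E$. Then $e_0=0$, and
\[
e_{i+1}\le(1+\Lambda s)e_i+2cs^2
\]
as long as $e_i<1$. For large $N$, induction gives $e_i\le2che^{\Lambda h}s<1$ for all $i\le N$. Hence $A_{h/N}^N\to\varphi_h$ uniformly on $E$.
\end{proof}

\subsection*{Isotopies of Runge domains}

The following is the counterpart of the theorem of Forstneri\v{c} and Rosay \cite{FR93}.

\begin{theorem}\label{thm:isotopy}
Let $F_t\colon\Omega\to\Omega_t$, $t\in[0,1]$, be biholomorphic maps of bounded type onto Runge open sets, with $F_0=\id$. Suppose that for every $K\Subset\Omega$ the map $t\mapsto F_t|_K\in\ell^\infty(K,X)$ is of class $C^1$. Then $F_1$ is a limit in $\Ob(\Omega,X)$ of elements of $\grp$.
\end{theorem}

\begin{proof}
Fix $K\Subset\Omega$ and an open set $L$ with $K\Subset L\Subset\Omega$. Put $K_t=F_t(K)$.

\smallskip
\textbf{Step 1}: \emph{Uniform neighborhoods.}
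Apply Lemma \ref{lem:perturb} to $F_{t_0}$. It gives $\rho>0$ such that
\[
K_t+B_{\rho/2}\subset K_{t_0}+B_\rho\subset F_t(L)
\]
for all $t$ near $t_0$. By compactness of $[0,1]$ there is $r>0$ with
\begin{equation}\label{eq:nbhd}
K_t+B_{4r}\subset F_t(L)\qquad\text{for all }t\in[0,1].
\end{equation}
The derivative $\dot F_t$ is a limit of difference quotients in $\Ob(\Omega,X)$, so it belongs to this space. Hence $V_t=\dot F_t\circ F_t^{-1}$ belongs to $\Ob(\Omega_t,X)$. Put
\[
M=1+\sup_t\|\dot F_t\|_L,\qquad \Lambda=M/r,
\]
and let $\omega$ be the modulus of continuity of $t\mapsto\dot F_t|_K$.

\smallskip
\textbf{Step 2}: \emph{One time step.}
Let $0<h\le1$ satisfy $hM<r$, and let $0\le t\le1-h$. Since $\Omega_t$ is Runge and $F_t(L)\Subset\Omega_t$, there is a polynomial field $P$ with $\|P-V_t\|_{F_t(L)}\le h$. By \eqref{eq:nbhd} and Cauchy's estimate,
\[
\|P\|\le M\ \text{ on }K_t+B_{4r},\qquad \|dP\|\le\Lambda\ \text{ on }K_t+B_{3r}.
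\]
So for $y\in K_t+B_r$, the flow $\varphi_s(y)$ of $P$ exists for $s\in[0,h]$ and stays in $y+B_r$. It satisfies
\[
\|\varphi_h(y)-y-hP(y)\|\le\Lambda Mh^2 .
\]
By Lemma \ref{lem:flow} there is $A_t\in\grp$ with $\|A_t-\varphi_h\|\le h^2$ on $K_t+B_r$. For $x\in K$ we also have
\[
\|F_{t+h}(x)-F_t(x)-hP(F_t(x))\|\le h\,\omega(h)+h^2 .
\]
Together these estimates show that, for $x\in K$ and $y\in F_t(x)+B_r$,
\begin{equation}\label{eq:step}
\|A_t(y)-F_{t+h}(x)\|\le(1+\Lambda h)\|y-F_t(x)\|+h\,\theta(h),
\end{equation}
where $\theta(h)=\omega(h)+(\Lambda M+2)h$. Neither $\Lambda$ nor $\theta$ depends on $t$ or on the choice of $P$.

\smallskip
\textbf{Step 3}: \emph{Composition.}
Take $h=1/N$ so small that $hM<r$ and $e^\Lambda\theta(h)<r$. Put $\Phi_0=\id$ and $\Phi_{i+1}=A_{ih}\circ\Phi_i\in\grp$. By \eqref{eq:step} and induction on $i\le N$,
\[
\|\Phi_i-F_{ih}\|_K\le ih\,(1+\Lambda h)^i\,\theta(h)\le e^\Lambda\theta(h)<r .
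\]
In particular $\|\Phi_N-F_1\|_K\le e^\Lambda\theta(h)$, which tends to zero as $N\to\infty$.
\end{proof}

\section{Global approximation}\label{sec:global}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implications (iv)$\Rightarrow$(iii)$\Rightarrow$(ii) are trivial, and the statement on inverses is Lemma \ref{lem:inverse}.

Assume (ii), and let $\Phi_j\in\aut_b(X)$ converge to $F$. Let $h\in\Ob(\Omega',X)$ and $K'\Subset\Omega'$. By Lemma \ref{lem:star} we can approximate $h\circ F$ on $F^{-1}(K')$ by a polynomial $P$. Then $P\circ F^{-1}$ approximates $h$ on $K'$. By Lemma \ref{lem:inverse}, $P\circ\Phi_j^{-1}\to P\circ F^{-1}$ uniformly on $K'$. Each $P\circ\Phi_j^{-1}$ belongs to $\Ob(X,X)$, so its Taylor polynomials converge to it uniformly on $K'$. This proves (i).

Now assume (i). We show that $F$ is a limit of elements of $\grp$, which gives (iii), and under (P) also (iv). Affine automorphisms belong to $\grp$ and preserve Runge domains. So we may assume that $F(0)=0$ and $dF(0)=I$. As in \cite{AL92}, put
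\[
F_0=\id,\qquad F_t(x)=t^{-1}F(tx)\quad\text{for }0<t\le1,\ x\in\Omega .
\]
Let $K\Subset\Omega$. By Lemma \ref{lem:star}, the map $t\mapsto F(t\,\cdot)|_K$ is holomorphic near $[0,1]$. It vanishes at $t=0$, and its derivative there is the identity map of $K$. Hence $t\mapsto F_t|_K$ extends holomorphically to a neighborhood of $[0,1]$.

For $0<t\le1$ the domain $t\Omega\subset\Omega$ is star-shaped, hence Runge. By Lemma \ref{lem:restrict}, $F$ maps it onto a Runge domain by a biholomorphic map of bounded type. Therefore $F_t$ is of bounded type and its image $t^{-1}F(t\Omega)$ is Runge. For $t=0$ the image is $\Omega$, which is Runge by Lemma \ref{lem:star}. Theorem \ref{thm:isotopy} now applies to $F_1=F$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dense}]
Apply Theorem \ref{thm:main} with $\Omega=\Omega'=X$.
\end{proof}

\section{A space without the approximation property for automorphisms}\label{sec:counter}

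We use the following theorem, proved by Koszmider \cite{Kos04} under the continuum hypothesis and by Plebanek \cite{Ple04} without it.

\begin{theorem}[Koszmider, Plebanek]\label{thm:few}
There is an infinite connected compact Hausdorff space $\Sigma$ such that every bounded operator on $C(\Sigma,\mathbb R)$ is the sum of a multiplication by a continuous function and a weakly compact operator.
\end{theorem}

Let $X=C(\Sigma)$ be the algebra of complex-valued continuous functions. Taking real and imaginary parts, we see that every $T\in\lin(X)$ has the form $M_g+S$, where $M_g$ is multiplication by $g\in X$ and $S$ is weakly compact.

\begin{lemma}\label{lem:symbol}
The formula $\sigma(M_g+S)=g$ defines an algebra homomorphism $\sigma\colon\lin(X)\to X$ of norm one.
\end{lemma}

\begin{proof}
The weakly compact operators form an ideal, so it suffices to show that $\|g\|\le\|M_g+S\|$. Let $\varepsilon>0$. Since $\Sigma$ has no isolated points, the open set $\{|g|>\|g\|-\varepsilon\}$ is infinite. It therefore contains the supports of a sequence of disjointly supported functions $e_n$ of norm one. This sequence is weakly null. By Grothendieck \cite{Gro53}, a weakly compact operator on $C(\Sigma)$ maps weakly null sequences to norm null sequences. Hence
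\[
\liminf_n\|(M_g+S)e_n\|=\liminf_n\|ge_n\|\ge\|g\|-\varepsilon. \qedhere
\]
\end{proof}

For a holomorphic map $G$ from an open subset of $X$ to $X$, put
\[
DG(x)=\sigma(dG(x)).
\]
This is again a holomorphic map into $X$. By Lemma \ref{lem:symbol}, the linear operator $D$ obeys the rules of differentiation in one variable, where products are taken in the algebra $X$:
\begin{equation}\label{eq:rules}
D\id=1,\qquad D(GH)=(DG)H+G(DH),\qquad D(G\circ H)=(DG\circ H)\,DH .
\end{equation}
Also $D$ annihilates constant maps. Applying Cauchy's estimate $k$ times, and shrinking the radius by $r/k$ each time, we get
\begin{equation}\label{eq:cauchy}
\|D^kG(x)\|\le(k/r)^k\,\|G\|_{x+B_r}\le k!\,(e/r)^k\,\|G\|_{x+B_r}.
\end{equation}

\begin{lemma}\label{lem:affine}
Every $\Phi\in\aut_b(X)$ satisfies $D^2\Phi=0$.
\end{lemma}

\begin{proof}
Fix $p\in\Sigma$. For $G\in\Ob(X,X)$ and $x\in X$, put
\[
G_x(s)=\sum_{k\ge0}\frac{D^kG(x)(p)}{k!}\,s^k .
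\]
Since $r$ in \eqref{eq:cauchy} is arbitrary, $G_x$ is an entire function of $s\in\CC$.

Let $\Psi=\Phi^{-1}$. Fa\`a di Bruno's formula is derived from the product rule and the chain rule alone. By \eqref{eq:rules}, it therefore expresses $D^k(\Psi\circ\Phi)$ in terms of the maps $(D^j\Psi)\circ\Phi$ and $D^j\Phi$, exactly as for functions of one variable. Comparing Taylor coefficients at $s=0$, we find
\[
\Psi_{\Phi(x)}\bigl(\Phi_x(s)-\Phi_x(0)\bigr)=(\Psi\circ\Phi)_x(s)=x(p)+s .
\]
So the entire function $\Phi_x$ is injective, and hence affine. Thus $D^2\Phi(x)(p)=0$ for all $x$ and $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
The map $F(x)=x+x^2/8$ is injective on $B_2$, because
\[
F(x)-F(x')=(x-x')\bigl(1+(x+x')/8\bigr)
\]
and the second factor is invertible there. The power series
\[
G(y)=4\bigl(\sqrt{1+y/2}-1\bigr)
\]
converges uniformly on $B_{3/2}$. We have $F\circ G=\id$ on $B_{3/2}$, $G\circ F=\id$ on $B_1$, and $F(B_1)\subset B_{9/8}$. Hence
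\[
\Omega'=F(B_1)=\{y\in B_{3/2}:\|G(y)\|<1\}
\]
is open, and $F\colon B_1\to\Omega'$ is biholomorphic.

The map $G$ is Lipschitz on $B_{3/2}$, so $K\Subset B_1$ implies $F(K)\Subset\Omega'$. The converse holds because $F$ is Lipschitz and injective on $B_2$. Thus $F$ is of bounded type. If $h\in\Ob(\Omega',X)$, then $h\circ F$ is a limit of polynomials $P$ by Lemma \ref{lem:star}. So $h$ is a limit of the maps $P\circ G$, each of which is a uniform limit of polynomials on $\Omega'$. Thus $\Omega'$ is Runge.

Finally, $DF(x)=1+x/4$ and $D^2F=1/4$. By \eqref{eq:cauchy} and Lemma \ref{lem:affine}, every $\Phi\in\aut_b(X)$ satisfies
\[
\tfrac14=\|D^2(F-\Phi)(0)\|\le\frac4{r^2}\,\|F-\Phi\|_{B_r}.
\]
So $\|F-\Phi\|_{B_r}\ge r^2/16$ for every $r>0$.
\end{proof}

\appendix
\section{A fixed number of shears}

Theorem \ref{thm:isotopy} requires an isotopy, and its proof uses more and more shears as the error decreases. Both features disappear when the map has a sufficiently large identity factor. Here $X$ is any complex Banach space, possibly of finite dimension. We let $Y$ be $c_0(X)$ or $\ell^p(X)$, with coordinates $y=(y_0,y_1,\dots)$.

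\begin{theorem}\label{thm:stable}
Let $F\colon\Omega\to\Omega'$ be a biholomorphic map of bounded type between Runge open sets in $X$. Then $F\times\id_Y$ is a limit in $\Ob(\Omega\times Y,X\oplus Y)$ of automorphisms that are composed of eight shears and of linear automorphisms.
\end{theorem}

The proof writes $F(x)$ into a second coordinate and then erases $x$ by means of $F^{-1}$, as in Bennett's reversible computation \cite{Ben73}. The linear error that remains is removed by Whitehead's matrix identity and the infinite repetition argument known from Kuiper's theorem \cite{Kui65}.

\begin{proof}
Fix $K\Subset\Omega$, a bounded set $E\subset Y$, and $\rho>0$ with $K'=F(K)+B_\rho\Subset\Omega'$. For $w\in\Omega'$ put $A(w)=dF(F^{-1}(w))$, so that $A(w)^{-1}=d(F^{-1})(w)$.

\smallskip
\textbf{Step 1}: Given $\varepsilon>0$, choose polynomials $P$ and $Q$ with
\[
\|P-F\|_K\le\varepsilon^2,\qquad \|Q-F^{-1}\|_{K'}\le\varepsilon^2 .
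\]
Consider the composition
\[
(x,y_0)\mapsto(x,\varepsilon y_0)\mapsto(x,w)\mapsto(x-Q(w),w)\mapsto\Bigl(w,\frac{Q(w)-x}{\varepsilon}\Bigr),
\]
where $w=\varepsilon y_0+P(x)$ and the coordinates $y_1,y_2,\dots$ are left fixed. It consists of two shears and two linear automorphisms. Uniformly on $K\times E$ we have $w=F(x)+\varepsilon y_0+O(\varepsilon^2)$, and therefore
\[
Q(w)=x+\varepsilon A(F(x))^{-1}y_0+O(\varepsilon^2).
\]
As $\varepsilon\to0$, the composition thus converges uniformly on $K\times E$ to
\[
(x,y)\mapsto\bigl(F(x),\,A(F(x))^{-1}y_0,\,y_1,\,y_2,\dots\bigr).
\]

\smallskip
\textbf{Step 2}: It remains to approximate $(w,y)\mapsto(w,\diag(A(w),I,I,\dots)y)$ in $\Ob(\Omega'\times Y,X\oplus Y)$ using six shears. We have
\[
\diag(A,I,I,\dots)=\diag(A,A^{-1},A,A^{-1},\dots)\cdot\diag(I,A,A^{-1},A,A^{-1},\dots)
\]
and
\[
\begin{pmatrix}A&0\\0&A^{-1}\end{pmatrix}
=\begin{pmatrix}I&A\\0&I\end{pmatrix}
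\begin{pmatrix}I&0\\-A^{-1}&I\end{pmatrix}
\begin{pmatrix}I&A\\0&I\end{pmatrix}
\begin{pmatrix}0&-I\\I&0\end{pmatrix}.
\]
Apply the second identity to all $2\times2$ blocks of a factor at once. This writes $\diag(A,I,I,\dots)$ as a product of two constant operators and six block triangular ones.

Now let $P\to F$ in $\Ob(\Omega,X)$ and $Q\to F^{-1}$ in $\Ob(\Omega',X)$. Then the polynomials $dP\circ Q$ and $dQ$ converge to $A$ and $A^{-1}$ in $\Ob(\Omega',\lin(X))$. Substitute them for $A$ and $A^{-1}$ in the six triangular factors. Each factor then adds to the $y$-coordinates of one parity a polynomial in $w$ and the $y$-coordinates of the other parity, so it is a shear of $X\oplus Y$. The resulting products converge to the required map. Composing with Step 1 finishes the proof.
\end{proof}

\end{document}
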